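# A short proof of the Agol–Leininger–Margalit theorem on stretch factors and homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol, Leininger and Margalit proved that the least entropy of a genus $g$ pseudo-Anosov map fixing a $k$-dimensional subspace of homology is comparable to $(k+1)/g$. Their lower bound rests on deep results about hyperbolic volume. We prove it by an elementary packing argument for saddle connections, with a constant more than 100 times larger. We also give a shorter proof of their upper bound, with the same constant.

## 1. Introduction

Let $S_g$ be the closed oriented surface of genus $g\ge2$, and fix any field $\mathbb F$. For a pseudo-Anosov $f\in\operatorname{Mod}(S_g)$, let $\lambda(f)$ be its stretch factor and $h(f)=\log\lambda(f)$ its entropy. Let $\kappa(f)$ be the dimension of the subspace of $H_1(S_g;\mathbb F)$ fixed by $f$. By the Mayer–Vietoris sequence, the mapping torus $M_f$ satisfies
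$$\dim H_1(M_f;\mathbb F)=\kappa(f)+1. \tag{1}$$
Put $L(k,g)=\min\{h(f):\kappa(f)\ge k\}$ and $\varphi=(1+\sqrt5)/2$.

**Theorem A.** *For every field $\mathbb F$, every $g\ge2$ and every $0\le k\le 2g$,*
$$\frac{\log\varphi}{12}\cdot\frac{k+1}{2g-2}\ \le\ L(k,g)\ \le\ 12\log 2\cdot\frac{k+1}{2g-2}.$$
*In particular, $L(k,g)\asymp (k+1)/g$.*

The lower bound follows from a statement that involves no field.

**Theorem B.** *For every pseudo-Anosov $f\in\operatorname{Mod}(S_g)$,*
$$\max\{\kappa(f),1\}\ \le\ \operatorname{rank}\pi_1(M_f)-1\ \le\ \frac{(12g-12)\,h(f)}{\log\varphi}.$$

### Previous results

Penner [Pe] proved $L(0,g)\asymp1/g$, with lower bound $\log2/(12g-12)$. Farb, Leininger and Margalit [FLM] proved $0.197<L(2g,g)<\log 62$ for $\mathbb F=\mathbb R$. Answering a question of Ellenberg, Agol, Leininger and Margalit [ALM, Main Theorem and Theorem 1.1] proved Theorem A with $0.00031$ in place of $(\log\varphi)/12=0.0401\ldots$.

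Their lower bound applies Thurston's hyperbolization theorem to $M_f$ and then combines two inequalities:
$$\dim H_1(M_f;\mathbb F)\le 334.08\operatorname{vol}(M_f),\qquad \operatorname{vol}(M_f)\le3\pi(2g-2)h(f).$$
The first depends on the $\log 3$ theorem for Kleinian groups, and hence on the tameness theorem. The second is due to Kojima and McShane [KM] (see also [BB]) and uses renormalized volume.

Guzman and Shalen lowered $334.08$ to $168.602$ [GS1], which gives a constant of about $0.00063$ in Theorem A. They went slightly further under extra hypotheses [GS2]. Rudd [Ru] recently reproved the second inequality using scalar curvature, with a better constant. Every earlier proof of the lower bound that I know of passes through hyperbolic volume.

### What is new

**The lower bound** (§2) is the main contribution. It uses only the flat metric of $f$. We choose saddle connections whose $f$-orbits generate the fundamental groupoid, minimizing the sum of width times height. Minimality forces them to be $\log\varphi$ apart on a union of circles of total length at most $(12g-12)h(f)$. The resulting bound improves on Penner's for all $k\ge2$, whereas that of [ALM] does so only for $k>372$.

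The argument is in the spirit of Gromov's short generators [Gr]. Saddle connections spanning empty rectangles, as in Lemma 1, are familiar from veering triangulations [Ag, Gu, MT], but we use none of that theory.

**The upper bound** (§3) keeps the strategy of [ALM], which builds on [Mc, LM]: start from a map acting trivially on homology and refiber its mapping torus using genus two surfaces. It needs the same classical theorems of Thurston and Fried. There are three simplifications.

- One family of double covers of a torus replaces three families and several exceptional examples checked by computer.
- An Euler characteristic count replaces the construction of surfaces transverse to a flow.
- The case $k=0$ needs no separate treatment.

The other results of [ALM], on punctured surfaces and on counting conjugacy classes, are not discussed here.

## 2. The lower bound

Let $f$ be a pseudo-Anosov homeomorphism of $S=S_g$. Write $\lambda=\lambda(f)$ and $h=h(f)$.

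### The flat metric

The invariant foliations of $f$ define a flat metric on $S$ with a finite nonempty set $P$ of cone points [FM, FLP]. The map $f$ multiplies horizontal lengths by $\lambda$ and vertical lengths by $1/\lambda$. From each $p\in P$ issue $n_p\ge3$ horizontal rays and $n_p$ vertical rays, called *separatrices*. Since $\sum(n_p-2)=4g-4$, there are at most $12g-12$ horizontal separatrices.

A *path* will mean a piecewise straight path with both endpoints in $P$. Homotopies take place in $S$ and fix endpoints. A *saddle connection* is a straight path with no cone point in its interior. The *translates* of a path $\gamma$ are the paths $f^j(\gamma)$, $j\in\mathbb Z$, with either orientation.

The *width* and *height* of $\gamma$ are $\int_\gamma|dx|$ and $\int_\gamma|dy|$. Its *area* $|\gamma|$ is their product. Translates have equal area. We need two standard facts.

**(i)** *Every saddle connection has positive area. Up to translates, only finitely many have area below a given bound.*

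Indeed, only finitely many saddle connections have length below a given bound. None is horizontal or vertical, since its translates would be arbitrarily short. So each has a translate whose ratio of width to height lies in $[1,\lambda^2)$. For that translate, a bound on area gives a bound on length.

**(ii)** *Every path $\eta$ is homotopic to a concatenation, possibly empty, of saddle connections of total area at most $|\eta|$.*

Take the geodesic homotopic to $\eta$, which is a concatenation of saddle connections. In the CAT(0) universal cover, each nonsingular horizontal or vertical leaf is a separating geodesic line. Our geodesic crosses such a leaf at most once, and if it does, so does $\eta$. Hence the widths $x_i$ and heights $y_i$ of its pieces satisfy $\sum x_iy_i\le(\sum x_i)(\sum y_i)\le|\eta|$.

### A generating set of least area

Say that a finite set of saddle connections *generates* if every path is homotopic to a concatenation of translates of its members. Such sets exist by (ii), because $P$ is finite and $\pi_1(S)$ is finitely generated. By (i), there is a generating set $\Gamma$ of least total area. Let $N$ be its cardinality. Minimality gives the following exchange property.

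> **(E)** Suppose $\gamma\in\Gamma$ is homotopic to a concatenation of paths $\eta_1,\dots,\eta_j$ and translates of other members of $\Gamma$. Then $|\gamma|\le\sum|\eta_i|$.

Otherwise we could replace $\gamma$ by the saddle connections that (ii) provides for the $\eta_i$.

A *rectangle* is a locally isometric map $[0,x]\times[0,y]\to S$ that preserves the horizontal direction. It need not be injective or preserve orientation.

**Lemma 1.** *Each $\gamma\in\Gamma$ is the diagonal from $(0,0)$ to $(x,y)$ of a rectangle $R_\gamma$ that meets $P$ only at these two corners.*

*Proof.* Let $\gamma$ have width $x$ and height $y$. For small $t>0$, an initial segment of $\gamma$ is the diagonal of a rectangle $[0,tx]\times[0,ty]$ meeting $P$ only at the origin. Increase $t$ until a cone point $z=(x',y')$ appears on the top or right side. This happens at some $t\le1$, and $x',y'>0$ by (i).

Suppose $z\ne(x,y)$. Then $\gamma$ is homotopic to a concatenation of two paths. The first goes straight from the origin to $z$. The second goes along the side to $(tx,ty)$ and then follows the rest of $\gamma$. Their areas sum to
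$$x'y'+(x-x')(y-y')=xy-x'(y-y')-y'(x-x')<xy,$$
contradicting (E). ∎

For $p\in P$, let $m(p)$ be the period under $f$ of a separatrix at $p$. Since $f$ preserves orientation, a power of $f$ that preserves one separatrix at $p$ preserves them all. So $m(p)$ does not depend on the separatrix.

**Lemma 2.** *Each $\gamma\in\Gamma$ has an endpoint $p$ with $\lambda^{m(p)}\ge2$.*

*Proof.* In the coordinates of $R_\gamma$, let the endpoints be $p=(0,0)$ and $q=(x,y)$. Suppose that $a=\lambda^{m(p)}$ and $b=\lambda^{m(q)}$ are both less than $2$.

The rectangle $R'=f^{m(p)}(R_\gamma)$ starts in the same quadrant at $p$ as $R_\gamma$. So the coordinates extend over it, with $R'=[0,ax]\times[0,y/a]$. Its interior contains no cone point, and its corner $(ax,y/a)$ is a cone point.

Consider the horizontal segment $I=[x,ax]\times\{y/a\}$. It starts on the downward separatrix from $q$, at distance $d=(1-1/a)y<y/2$ from $q$, and it ends at a cone point.

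Its image $f^{-m(q)}(I)$ is a shorter horizontal segment, also ending at a cone point. It leaves the same separatrix on the same side, at distance $bd$ from $q$. Since $d<bd<y$, its endpoint
$$\big(x+(a-1)x/b,\ \ y-bd\big)$$
lies in the interior of $R'$. This is a contradiction. ∎

### Packing

Parametrize each horizontal separatrix by arclength $s\in(0,\infty)$ and give it the metric $ds/s$. Then $f$ acts isometrically on their disjoint union. Let $X$ be the quotient. An orbit of $m$ separatrices becomes a circle of length $mh$. Thus $X$ is a union of circles of total length at most $(12g-12)h$.

Orient each $\gamma\in\Gamma$ so that it starts at an endpoint given by Lemma 2. The bottom side of $R_\gamma$ runs along a horizontal separatrix from that endpoint. The corner $(x,0)$ therefore defines a point $z_\gamma\in X$. By Lemma 2, the circle containing $z_\gamma$ has length at least $\log2>\log\varphi$.

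**Lemma 3.** *If $\gamma_1,\gamma_2\in\Gamma$ are distinct and $z_{\gamma_1},z_{\gamma_2}$ lie on the same circle, then their distance is at least $\log\varphi$.*

*Proof.* Suppose not. We may replace $\gamma_2$ by any $f^j(\gamma_2)$, since $\Gamma$ remains a generating set of least area. So, after relabelling if necessary, we may assume that the two bottom sides lie on the same separatrix, and that the widths satisfy $x_1=tx_2$ with $1\le t<\varphi$. Let $y_1,y_2$ be the heights.

Define a path $\eta$ from the end of $\gamma_2$ to the end of $\gamma_1$. It follows the right side of $R_{\gamma_2}$ to the separatrix, runs along the separatrix from $x_2$ to $x_1$, and then follows the right side of $R_{\gamma_1}$. Then $\gamma_1\simeq\gamma_2\eta$ and $\gamma_2\simeq\gamma_1\eta^{-1}$. Moreover,
$$|\eta|=(x_1-x_2)(y_1+y_2)=\Big(1-\frac1t\Big)|\gamma_1|+(t-1)|\gamma_2|\le\Big(t-\frac1t\Big)\max_i|\gamma_i|.$$
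Since $t-1/t<\varphi-1/\varphi=1$, this contradicts (E) for whichever $\gamma_i$ has the larger area. ∎

It follows that a circle of $X$ carrying $j\ge1$ of the points $z_\gamma$ has length at least $j\log\varphi$. This is Lemma 2 when $j=1$ and Lemma 3 when $j\ge2$. Summing over the circles gives
$$N\log\varphi\le(12g-12)h. \tag{2}$$

**Proof of Theorem B.** Form a graph $K$ with vertex set $P$, mapping to $M_f$, as follows. It has one edge for each member of $\Gamma$. For each $p\in P$, it also has the suspension segment joining $p$ and $f(p)$. Thus $\chi(K)=-N$.

Sliding along the suspension shows that every translate of a member of $\Gamma$ is homotopic in $M_f$ to an edge path of $K$. Since $\Gamma$ generates, the same holds for every path in $S$. Hence $K$ is connected, and $\pi_1(K)$ is free of rank $N+1$.

Every loop in $M_f$ based in $P$ is homotopic to a concatenation of paths in $S$ and suspension segments. So $\pi_1(K)\to\pi_1(M_f)$ is onto, and (2) gives the second inequality of Theorem B. The first follows from (1) and the fact that $\pi_1(M_f)$ is not cyclic. ∎

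Since $k+1\le2\max\{k,1\}$, this proves the lower bound in Theorem A.

## 3. The upper bound

### Two classical tools

**Thurston's construction** [T1, Theorem 7]. Let $A$ and $B$ be transverse multicurves that cut a closed oriented surface into discs, each with at least four corners. Let $Q$ be the matrix of intersection numbers between components of $A$ and components of $B$. Let $\mu$ be the largest eigenvalue of $QQ^T$, and write $T_A,T_B$ for the multitwists. Then:

- $T_AT_B^{-1}$ is pseudo-Anosov, with $\lambda+\lambda^{-1}=\mu+2$.
- If $\mu>4$, then $T_AT_B$ is pseudo-Anosov, with $\lambda+\lambda^{-1}=\mu-2$.

Taking row sums shows that $\mu\le d^2$ if every curve has at most $d$ crossings. Equality holds if every curve has exactly $d$.

**The fibered cone.** Let $f\colon S\to S$ be pseudo-Anosov. Write
$$M=M_f=S\times[0,1]\,/\,(z,0)\sim(f(z),1),\qquad \sigma=[S]\in H_2(M;\mathbb R).$$
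The Thurston norm satisfies $\|[Z]\|\le-\chi(Z)$ for every closed connected oriented embedded surface $Z$ other than a sphere.

Thurston [T2] showed that there is a linear functional $e\le\|\cdot\|$ such that the convex cone $\mathcal C=\{\xi: e(\xi)=\|\xi\|\}$ contains $\sigma$ in its interior. Each primitive integral class $\xi$ in this interior is represented by a connected fiber of a fibration $M\to S^1$, with Euler characteristic $-e(\xi)$.

Fried showed that the monodromies of these fibrations are pseudo-Anosov [FLP, Exposé 14]. He also showed that the reciprocal of their entropy extends to a positive concave function $\Phi$ on the interior of $\mathcal C$, homogeneous of degree one ([Fr]; see also [Mc, §5]).

**Lemma 4.**

(a) *Let $Z,Z'\subset M$ be closed connected oriented embedded surfaces, neither a sphere. Suppose that $[Z]+[Z']=j\sigma$ and $\chi(Z)+\chi(Z')=j\chi(S)$. Then $[Z]\in\mathcal C$ and $e([Z])=-\chi(Z)$.*

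(b) *Let $u\in\mathcal C$ and $\ell\ge1$. Suppose that $\xi=\ell\sigma+u$ is a primitive integral class with $e(\xi)=2g-2$. Then $L(k,g)\le h(f)/\ell$ for all $k\le\kappa(f)$.*

*Proof.* (a) We have $e([Z])\le\|[Z]\|\le-\chi(Z)$, and likewise for $Z'$. When these two chains are added, both ends equal $-j\chi(S)$. So equality holds throughout.

(b) The class $\xi$ is interior to $\mathcal C$, so it is represented by a fiber of genus $g$. By (1), the monodromy has the same $\kappa$ as $f$. Concavity and homogeneity give, for $0<\varepsilon<\ell$,
$$\Phi(\xi)\ge\Phi((\ell-\varepsilon)\sigma)+\Phi(\varepsilon\sigma+u)\ge(\ell-\varepsilon)/h(f).$$
Let $\varepsilon\to0$. ∎

To check primitivity, we use the homomorphism $H_2(M;\mathbb Z)\to H_1(S;\mathbb Z)$ given by intersection with a fiber. It kills $\sigma$, and a class with primitive image is primitive.

### A necklace of circles

Let $n\ge2$ be even. In the annulus $(\mathbb R/2n\mathbb Z)\times[-2,2]$, mark the $2n$ points $(j,0)$ with $j$ an integer. Draw the $n$ circles $c_i$ of radius $5/4$ centred at the points $(2i,0)$.

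Each circle has four crossings and surrounds three marked points. Consecutive discs overlap in bigons, each containing one marked point.

In a double cover branched over the marked points, the disc bounded by $c_i$ lifts to a one-holed torus. So $c_i$ lifts to a single separating curve, whose twist acts trivially on homology. Put this curve in $A$ if $i$ is even, and in $B$ if $i$ is odd. The marked bigons lift to squares.

### Case 1: $g-1\le k+1$

We recall the example of [FLM]. Cap the annulus with two discs to obtain a sphere. If $g$ is odd, take $n=g+1\ge4$. If $g$ is even, take $n=g$ and also mark the centres of the two caps.

There are $2g+2$ marked points, so the branched double cover is $S_g$. Each complementary region on the sphere is a disc with at most one marked point, and every bigon is marked. So Thurston's construction applies upstairs, where each curve has eight crossings and $\mu=64$.

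The map $T_AT_B$ acts trivially on homology and has $\lambda<62$. Therefore
$$L(k,g)<\log 64\le12\log2\cdot\frac{k+1}{2g-2}.$$

### Case 2: $g-1>k+1$ and $k\ge3$

Take $n=2\lfloor(k+1)/4\rfloor\ge2$, so that $k-2\le 2n\le k+1$.

**The map.** Glue the two boundary circles of the annulus to obtain the torus $(\mathbb R/2n\mathbb Z)\times(\mathbb R/4\mathbb Z)$. Let $S$ be a double cover branched over the $2n$ marked points. Then $\chi(S)=-2n$.

We may prescribe the monodromy of the cover on the two circles $\{x=1/2\}$ and $\{y=2\}$. Choose it so that the first lifts to one curve $b$ and the second lifts to two curves $\delta_0,\delta_1$.

The strip $1/2\le x\le5/2$ contains two marked points. Hence $\{x=5/2\}$ also lifts to one curve $a$, and $a\cup b$ bounds a subsurface of Euler characteristic $-2$.

Among the circles of the necklace, $\{x=1/2\}$ meets only $c_0$ and $\{x=5/2\}$ meets only $c_1$, twice in each case. So we may add $a$ to $A$ and $b$ to $B$. On the torus, these two vertical circles cut the annulus outside the necklace into two discs. They also split two quadrilaterals into quadrilaterals. No new bigon is created.

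Thus Thurston's construction applies on $S$, where each curve has at most twelve crossings. The map $f=T_AT_B^{-1}$ is pseudo-Anosov with $\lambda(f)<146$. It acts trivially on homology, because $a$ and $b$ are homologous and all the other twisting curves separate. So $\kappa(f)=2n+2\ge k$.

**Two surfaces of genus two.** Let $\delta$ be $\delta_0$ or $\delta_1$. It crosses $a$ and $b$ once each and misses the rest of $A\cup B$.

A regular neighbourhood of $a\cup\delta\cup b$ is a torus with two holes, one on each side of $a\cup b$. One of these holes bounds a subsurface of $S$ of Euler characteristic $-1$. The map $T_aT_b^{-1}$ carries $\delta$ to the curve obtained by pushing $\delta$ across that hole. So, after an isotopy, $\delta$ and $T_aT_b^{-1}(\delta)$ are disjoint and cobound a subsurface of Euler characteristic $-2$.

Now $f(\delta)=T_{A\setminus a}T_aT_b^{-1}(\delta)$, and $T_{A\setminus a}$ fixes $\delta$. An isotopy of $f$ does not change the pair $(M,S)$. We may therefore assume that $\delta$ and $f(\delta)$ are disjoint and cut $S$ into pieces $Y,Y'$ with $\chi(Y)=-2$ and $\chi(Y')=2-2n$. Since $[f(\delta)]=[\delta]\neq0$, we have
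$$\partial Y=-\partial Y'=\pm(f(\delta)-\delta).$$

Attach the annulus $\delta\times[0,1]$ to $Y\times\{1\}$, and attach it with the opposite orientation to $Y'\times\{1\}$. This gives closed oriented embedded surfaces $Z,Z'\subset M$ satisfying Lemma 4(a) with $j=1$.

Doing this for $\delta_0$ and $\delta_1$ gives integral classes $u_0,u_1\in\mathcal C$ with $e(u_i)=2$. The class $u_i$ meets the fiber in $\pm[\delta_i]$.

**The fiber of genus $g$.** Write $g-1=\ell n+r$ with $1\le r\le n$. Since $g-1>2n$, we have $\ell\ge2$. Put
$$\xi=\ell\sigma+(r-1)u_0+u_1,\qquad\text{so that}\qquad e(\xi)=2\ell n+2r=2g-2.$$
The surface $S\setminus(\delta_0\cup\delta_1)$ is connected, being a double cover of an annulus with branch points. So some loop crosses $\delta_1$ once and misses $\delta_0$. Hence $\pm(r-1)[\delta_0]\pm[\delta_1]$ is primitive, and so is $\xi$.

Finally, $2g-2\le(\ell+1)\,2n\le\frac32\ell(k+1)$. Lemma 4(b) gives
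$$L(k,g)<\frac{\log 256}{\ell}\le 12\log2\cdot\frac{k+1}{2g-2}.$$

Since $L(k,g)\le L(3,g)$ for $k\le2$, the proof that $L(k,g)\asymp(k+1)/g$ is now complete. The last case serves only to obtain the constant $12\log2$ for small $k$.

### Case 3: $g\ge3$ and $k\le2$

We use the genus two map called $f_2'$ in [ALM]. Let $S$ be the double cover of $\mathbb R^2\cup\{\infty\}$ branched over the six points $(j,\pm1)$, $j=0,1,2$. Define curves on $S$ as preimages:

- $\alpha$ lies over the circle $\{y=0\}\cup\{\infty\}$;
- $\beta_j$ lies over the segment $\{j\}\times[-1,1]$, for $j=0,1$;
- $\omega_\pm$ lies over the segment $[1,2]\times\{\pm1\}$.

The multicurves $A=\alpha$ and $B=\beta_0\cup\beta_1$ cut $S$ into two octagons, and $Q=(2\ \ 2)$. So $\mu=8$, and $f=T_AT_B$ is pseudo-Anosov with $\lambda(f)<6$. As $\alpha$ separates, $f$ acts on homology as a product of two transvections. Thus $\kappa(f)\ge2$.

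The curves $\beta_0,\omega_+,\omega_-$ cut $S$ into two pairs of pants $Y,Y'$, the two sheets of the cover. The twist $T_\alpha$ fixes $\omega_\pm$, and $T_\alpha(\beta_0)=f(\beta_0)$. Therefore
$$Z=\big(\beta_0\times[0,\tfrac12]\big)\cup\big(Y\times\{\tfrac12\}\big)\cup\big((\omega_+\cup\omega_-)\times[\tfrac12,1]\big)\cup\big(T_\alpha(Y')\times\{1\}\big)$$
is a closed embedded surface of genus two in $M$. The orientation of $S$ on the two pairs of pants extends over the annuli.

Define $Z'$ by exchanging $Y$ and $Y'$. This reverses the orientations of the annuli, so $[Z]+[Z']=2\sigma$. By Lemma 4(a), $[Z]\in\mathcal C$ and $e([Z])=2$.

The class $\xi=(g-2)\sigma+[Z]$ has $e(\xi)=2g-2$. It is primitive because it meets the fiber in $\pm[\beta_0]$. Lemma 4(b) gives
$$L(k,g)<\frac{\log6}{g-2}\le\frac{4\log 6}{2g-2}<\frac{12\log2}{2g-2}.$$

The three cases cover all pairs $(k,g)$, and Theorem A is proved. ∎
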